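\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator*{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Trivial zeros of Witten $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurokawa and Ochiai conjectured that the Witten $L$-function attached to a conjugacy class of an infinite compact group vanishes at $s=-2$. We prove this for every class of every compact connected semisimple Lie group, and we find the exact order at each negative integer for almost every class. This order is the rank at even integers and the number of odd degrees of the Weyl group at odd integers, and no class has a smaller order. The same holds at $s=-m$ for the $L$-function of $r$ classes when $m\ge r$. As applications, we show that the zeros disappear when $m<r$, evaluate a derivative for $SU(3)$, and obtain trivial zeros of Witten zeta functions twisted by Dirichlet characters.
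\end{abstract}

\maketitle

\section{Introduction}

The Witten $L$-function of a compact connected semisimple Lie group $G\ne\{1\}$, attached to elements $g_1,\dots,g_r\in G$ with $r\ge1$, is the series
\[
\zeta_G(s;g_1,\dots,g_r)
=\sum_\sigma\frac{\chi_\sigma(g_1)}{\dim\sigma}\cdots
\frac{\chi_\sigma(g_r)}{\dim\sigma}\,\frac1{(\dim\sigma)^s}.
\]
Here $\sigma$ runs over the irreducible representations of $G$ and $\chi_\sigma$ is the character of $\sigma$. The series converges absolutely for $\Rep(s)>1$, and it reduces to the Witten zeta function $\zeta_G(s)$ when every $g_j$ is $1$. Such series express the volumes of moduli spaces of flat connections on a surface with $r$ prescribed boundary holonomies \cite{Witten}.

For a finite group, the corresponding sum $\zeta_G(-2;g)$ equals $|G|$ if $g=1$ and $0$ otherwise. Kurokawa and Ochiai \cite{KO} made two conjectures for infinite compact groups. The first is $\zeta_G(-2)=0$, and the second is
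\begin{equation}\label{eq:KO}
\zeta_G(-2;g)=0\qquad\text{for every }g\in G.
\end{equation}
The first was proved for FAb compact $p$-adic Lie groups by Gonz\'alez-S\'anchez, Jaikin-Zapirain and Klopsch \cite{GJK}, and for simply connected compact Lie groups by Au \cite{Au}; see Au--Onodera \cite{AO} for another proof. Au obtained a more precise statement. Let $n$ be the rank of $G$, let $d_1,\dots,d_n$ be the degrees of its Weyl group, and put
\[
\nu_m=\begin{cases}
n&\text{if $m$ is even},\\
\#\{j: d_j\text{ is odd}\}&\text{if $m$ is odd}.
\end{cases}
\]
He showed that $\zeta_G(s)$ has order at least $\nu_m$ at each negative integer $s=-m$, and he conjectured that the order is exactly $\nu_m$.

Less is known about \eqref{eq:KO}. Kurokawa and Ochiai \cite[Theorems 1 and 2]{KO} proved that $\zeta_{SU(2)}(s;g)$ and $\zeta_{SU(2)}(s;g_1,g_2)$ vanish at all negative even integers, and Min \cite{Min} went on to study $SU(3)$. We settle \eqref{eq:KO} for all compact connected semisimple Lie groups, in the following sharp form.

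\begin{Thm}
Let $G\ne\{1\}$ be a compact connected semisimple Lie group. The function $\zeta_G(s;g_1,\dots,g_r)$ extends meromorphically to $\Cb$, and the following hold for every integer $m\ge r$.

$(1)$ For all $g_1,\dots,g_r\in G$,
\[
\ord_{s=-m}\zeta_G(s;g_1,\dots,g_r)\ge\nu_m .
\]
In particular, $\zeta_G(-2;g)=\zeta_G(-2;g,g')=0$ for all $g,g'\in G$.

$(2)$ The order equals $\nu_m$ for all $(g_1,\dots,g_r)$ outside a closed subset of $G^r$ of Haar measure zero.
\end{Thm}

\begin{Rem}
For odd $m$, a simple factor of $G$ contributes to $\nu_m$ the number $\lfloor l/2\rfloor$ in type $A_l$, $1$ in type $D_l$ with $l$ odd, $2$ in type $E_6$, and $0$ in the other types. Part (2) is the analogue of Au's conjecture for generic conjugacy classes. It does not decide that conjecture itself, because the identity belongs to the set that we exclude. The leading coefficient for generic classes is given by \eqref{eq:leading}.
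\end{Rem}

\begin{Rem}
The condition $m\ge r$ cannot be weakened (Proposition \ref{prop:sharp}). A compact connected Lie group that is not semisimple has infinitely many one-dimensional representations, so its series converges nowhere. We make no claim about disconnected groups.
\end{Rem}

The proof of (1) follows the plan of Au \cite{Au}. One completes the series to a sum over the whole weight lattice, writes this sum as an integral of Hurwitz zeta functions as in Komori--Matsumoto--Tsumura \cite{KMT}, and counts poles. We carry this out with arbitrary exponential polynomials as coefficients, and we keep the singular weights in the sum, which gives access to the boundary case $m=r$. For (2), we write the leading coefficient locally as a Laplace transform. The transformed function is an exponential sum with alternating sums over the Weyl group as coefficients, and one of these factors along a chain of parabolic subgroups.

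The completed sums are studied in \S2. Theorem is proved in \S3, and \S4 contains the applications. The appendix gives the pole estimate used in \S2.

\section{Sums over the weight lattice}

Let $\tf/Q$ be a maximal torus of the universal cover $\tilde G$ of $G$, where $Q$ is the coroot lattice. Let $\Phi^+\subset Q$ be the set of positive \emph{coroots}, let $N=|\Phi^+|$, and let $\alpha_1,\dots,\alpha_n$ be the simple coroots. The weight lattice $P\subset\tf^*$ has the dual basis $\omega_1,\dots,\omega_n$. We write $W$ for the Weyl group and put
\[
\Delta(v)=\prod_{\alpha\in\Phi^+}\pr v\alpha,\qquad
e(x)=e^{2\pi ix},\qquad
e_Y(\lambda)=e(\pr\lambda Y)\quad(Y\in\tf).
\]
An \emph{exponential polynomial} is a function on $P$ that is a finite sum of products $p\,e_Y$, where $p$ is a polynomial and $Y\in\tf$.

Define $\varphi_z(0)=1$, and $\varphi_z(k)=(2\pi ik)^{-z}$ for integers $k\ne0$, with the principal branch. For an exponential polynomial $f$ we set
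\[
M(z;f)=\sum_{\lambda\in P}f(\lambda)\prod_{\alpha\in\Phi^+}\varphi_z(\pr\lambda\alpha).
\]
The factors belonging to the simple coroots make this series absolutely convergent when $\Rep(z)$ is large.

For $Y\in\tf$, let
\[
\Fc(Y)=\Big\{x\in(\Rb/\Zb)^{\Phi^+}:\sum_\alpha x_\alpha\alpha\equiv Y\pmod Q\Big\}.
\]
The $N-n$ coordinates $x_\beta$ with $\beta$ not simple parametrize $\Fc(Y)$, and $dx$ denotes Lebesgue measure in these coordinates. If $N=n$, then $\Fc(Y)$ is a point of mass one.

\begin{Lem}\label{lem:conv}
For each $\alpha\in\Phi^+$, let $H_\alpha(x)=\sum_{k\in\Zb}c_\alpha(k)e(kx)$ be an absolutely convergent Fourier series. Then
\[
\sum_{\lambda\in P}e_Y(\lambda)\prod_{\alpha\in\Phi^+}c_\alpha(\pr\lambda\alpha)
=\int_{\Fc(Y)}\prod_{\alpha\in\Phi^+}H_\alpha(x_\alpha)\,dx .
\]
\end{Lem}

\begin{proof}
Let $\beta$ run over the positive coroots that are not simple. On $\Fc(Y)$ we have $x_{\alpha_j}=\pr{\omega_j}{Y-\sum_\beta x_\beta\beta}$, so that
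\[
\prod_{j=1}^nH_{\alpha_j}(x_{\alpha_j})
=\sum_{\lambda\in P}e_Y(\lambda)\prod_{j=1}^nc_{\alpha_j}(\pr\lambda{\alpha_j})
\prod_\beta e(-\pr\lambda\beta x_\beta).
\]
Multiply by $\prod_\beta H_\beta(x_\beta)$ and integrate term by term.
\end{proof}

Let $a\ge0$ be an integer. For $\Rep(z)>a+1$ and $0<x\le1$, Hurwitz's formula \cite[Theorem 12.6]{Apostol} reads
\begin{equation}\label{eq:Hurwitz}
H_{a,z}(x):=\sum_{k\in\Zb}(2\pi ik)^a\varphi_z(k)e(kx)
=\delta_{a0}+\frac{\zeta(1+a-z,x)}{\Gamma(z-a)},
\end{equation}
where $0^0=1$ and $\zeta(\cdot,x)$ is the Hurwitz zeta function. The right side is entire in $z$ and vanishes at $z=0$. For $a\ge1$ this zero comes from the gamma factor. For $a=0$, the expansion $\zeta(1-z,x)=-1/z-\psi(x)+O(z)$, with $\psi=\Gamma'/\Gamma$, gives
\begin{equation}\label{eq:eta}
H_{0,z}(x)=z\,\eta(x)+O(z^2),\qquad\eta(x)=\psi(1)-\psi(x).
\end{equation}
The right side of \eqref{eq:Hurwitz} has these properties for every $x>0$. Using $\zeta(u,x)=x^{-u}+\zeta(u,1+x)$, we can therefore write
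\begin{equation}\label{eq:split}
H_{a,z}(x)=z\big(C_a(z)\,x^{z-a-1}+E_a(z,x)\big)\qquad(0<x\le1),
\end{equation}
where $C_a$ is entire and $E_a$ is smooth on $\Cb\times[0,1]$ and holomorphic in $z$.

\begin{Lem}\label{lem:order}
For every exponential polynomial $f$, the function $M(z;f)$ extends meromorphically to $\Cb$ and has order at least $n$ at $z=0$.
\end{Lem}

\begin{proof}
By linearity we may take $f(\lambda)=e_Y(\lambda)\prod_\alpha(2\pi i\pr\lambda\alpha)^{a_\alpha}$ with integers $a_\alpha\ge0$. For large $\Rep(z)$, Lemma \ref{lem:conv} gives
\[
M(z;f)=\int_{\Fc(Y)}\prod_\alpha H_{a_\alpha,z}(x_\alpha)\,dx .
\]
Represent each $x_\alpha$ by a number in $(0,1]$. Then $\Fc(Y)$ becomes the disjoint union of the convex sets $\{x\in(0,1]^{\Phi^+}:\sum_\alpha x_\alpha\alpha=Y+q\}$ with $q\in Q$, of which finitely many are non-empty. Those of dimension less than $N-n$ contribute nothing. The closures of the others are polytopes of dimension $N-n$, and each $x_\alpha$ is an affine function that is positive on their interiors.

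Insert \eqref{eq:split} and expand the product. We find that $z^{-N}M(z;f)$ is a finite sum of integrals of the kind treated in Lemma \ref{lem:polytope}, with $d=N-n$. It is therefore meromorphic, and its poles have order at most $N-n$.
\end{proof}

We next compute the coefficient of $z^n$ in $M(z;e_Y)$ for generic $Y$. Let $\tf'$ be the set of $Y\in\tf$ such that $Y+Q$ meets no proper subspace of $\tf$ spanned by coroots. This set is stable under $W$ and $Q$, and its complement is a locally finite union of affine hyperplanes. Let $\Bc$ be the set of all subsets of $\Phi^+$ that are bases of the vector space $\tf$, and put $h_B=[Q:\Zb B]$ for $B\in\Bc$. For $Y\in\tf'$ we define
\begin{equation}\label{eq:Omega}
\Omega(Y)=\sum_{B\in\Bc}\frac1{h_B}\sum_x\prod_{\beta\in B}\eta(x_\beta),
\end{equation}
where $x$ runs over the points of $(0,1)^B$ with $\sum_\beta x_\beta\beta\in Y+Q$. There are $h_B$ such points, and locally they are affine functions of $Y$. Hence $\Omega$ is real analytic on $\tf'$.

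\begin{Lem}\label{lem:generic}
The function $z^{-n}M(z;e_Y)$ is smooth on $\Cb\times\tf'$ and holomorphic in $z$. Its value at $z=0$ is $\Omega(Y)$.
\end{Lem}

\begin{proof}
Given a point of $\tf'$, choose a neighborhood $U$ of it and $0<\delta<1/2$ such that
\begin{equation}\label{eq:delta}
Y-\sum_{\alpha\in\Phi^+}x_\alpha\alpha\in\tf'
\qquad\text{whenever $Y\in U$ and all $|x_\alpha|\le\delta$}.
\end{equation}
Let $\theta$ be a smooth function on $\Rb/\Zb$ that vanishes near $0$ and equals $1$ outside $(-\delta,\delta)$. By \eqref{eq:split}, the function $z^{-1}\theta(x)H_{0,z}(x)$ is smooth on $\Cb\times\Rb/\Zb$ and holomorphic in $z$. Its Fourier coefficients $b_z(k)$ are thus entire in $z$ and decrease rapidly in $k$, locally uniformly in $z$. Put $a_z(k)=\varphi_z(k)-zb_z(k)$. These functions are entire, they grow at most polynomially in $k$, locally uniformly in $z$, and $a_0(k)=1$. For $\Rep(z)>1$ they are the Fourier coefficients of $(1-\theta)H_{0,z}$, and we have
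\[
M(z;e_Y)=\sum_{S\subset\Phi^+}z^{|S|}M_S(z,Y),\qquad
M_S(z,Y)=\sum_{\lambda\in P}e_Y(\lambda)
\prod_{\alpha\in S}b_z(\pr\lambda\alpha)\prod_{\alpha\notin S}a_z(\pr\lambda\alpha).
\]

Suppose that $S$ does not span $\tf$, and let $Y\in U$. By \eqref{eq:delta}, no point of $\Fc(Y)$ satisfies $|x_\alpha|\le\delta$ for all $\alpha\notin S$. Lemma \ref{lem:conv} then shows that $M_S(z,Y)=0$. If $S$ spans $\tf$, then $|S|\ge n$, and the series $M_S$ converges with all its derivatives, locally uniformly on $\Cb\times\tf$. This proves the first assertion, and the value at $z=0$ is $\sum_{B\in\Bc}M_B(0,Y)$.

Let $P_B\supset P$ be the lattice dual to $\Zb B$. For $Y'=\sum_{\beta\in B}x_\beta\beta$, formula \eqref{eq:eta} gives
\[
\sum_{\lambda\in P_B}e(\pr\lambda{Y'})\prod_{\beta\in B}b_0(\pr\lambda\beta)
=\prod_{\beta\in B}(\theta\eta)(x_\beta),
\]
where $\theta\eta$ is extended periodically from $(0,1)$. Averaging over $Y'\in(Y+Q)/\Zb B$ removes the terms with $\lambda\notin P$ and turns the left side into $M_B(0,Y)$. For these $Y'$, condition \eqref{eq:delta} shows that no $x_\beta$ is within $\delta$ of an integer, so $\theta(x_\beta)=1$. We arrive at \eqref{eq:Omega}.
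\end{proof}

Let $\partial_\alpha$ be the derivative on $\tf$ in the direction $\alpha$, and put $D=\prod_{\alpha\in\Phi^+}\partial_\alpha$. Applying $D^k$ to $M(z;e_Y)$, first for large $\Rep(z)$, we obtain from Lemma \ref{lem:generic}
\begin{equation}\label{eq:Dk}
M(z;\Delta^ke_Y)=(2\pi i)^{-Nk}(D^k\Omega)(Y)\,z^n+O(z^{n+1})
\qquad(k\ge0,\ Y\in\tf').
\end{equation}
For $B\in\Bc$, define the open cones
\[
C(B)=\sum_{\beta\in B}\Rb_{>0}\,\beta,\qquad
B^*=\{v\in\tf^*:\pr v\beta>0\text{ for all }\beta\in B\}.
\]
Lebesgue measure $dv$ on $\tf^*$ is normalized so that $P$ has covolume one.

\begin{Lem}\label{lem:Laplace}
For $k\ge1$ and $Y\in\tf'$,
\[
(D^k\Omega)(Y)=(-1)^{Nk}\sum_{B\in\Bc}\int_{B^*}\Delta(v)^k
\sum_{Y'\in(Y+Q)\cap C(B)}e^{-\pr v{Y'}}\,dv .
\]
Each integrand is $O(e^{-c|v|})$ on $B^*$ for some $c>0$ depending on $Y$.
\end{Lem}

\begin{proof}
Consider one pair $(B,x)$ in \eqref{eq:Omega}. For $\beta\in B$, the operator $\partial_\beta$ acts as $\partial/\partial x_\beta$. Put $v_\beta=\pr v\beta$, so that $\prod_\beta dv_\beta=h_B\,dv$. From $\eta'(x)=-\int_0^\infty te^{-xt}(1-e^{-t})^{-1}dt$ we get
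\[
\Big(\prod_{\beta\in B}\partial_\beta\Big)\frac1{h_B}\prod_{\beta\in B}\eta(x_\beta)
=\int_{B^*}\prod_{\beta\in B}\frac{-v_\beta\,e^{-x_\beta v_\beta}}{1-e^{-v_\beta}}\,dv .
\]
The integrand decays exponentially, because $t/(1-e^{-t})\le1+t$ and $x_\beta>0$. Locally, $\sum_\beta x_\beta v_\beta=\pr v{Y+q}$ with a fixed $q\in Q$. Each remaining factor $\partial_\alpha$ of $D^k$ therefore multiplies the integrand by $-\pr v\alpha$. Finally, expanding the denominators in geometric series and summing over $x$ produces each point of $(Y+Q)\cap C(B)$ exactly once.
\end{proof}

\section{Proof of Theorem}

Let $\ell(w)$ be the length of $w\in W$ and put $\eps(w)=(-1)^{\ell(w)}$. The Poincar\'e polynomial of $W$ factors as
\begin{equation}\label{eq:Poincare}
\Wc(t)=\sum_{w\in W}t^{\ell(w)}=\prod_{j=1}^n\frac{1-t^{d_j}}{1-t}
\end{equation}
(see \cite[\S3.15]{Humphreys}). Hence, as $s\to-m$,
\begin{equation}\label{eq:kappa}
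\Wc(e^{\pi is})\sim\kappa_m(s+m)^{n-\nu_m},\qquad
\kappa_m=\begin{cases}
|W|&\text{if $m$ is even},\\
\prod_{d_j\text{ even}}(-\pi id_j/2)&\text{if $m$ is odd}.
\end{cases}
\end{equation}
Put $P_{++}=\sum_j\Zb_{>0}\,\omega_j$ and $\rho=\sum_j\omega_j$. A weight $\lambda$ is \emph{singular} if $\Delta(\lambda)=0$.

\begin{Lem}\label{lem:chamber}
Let $r$ be an integer, and let $f$ be an exponential polynomial that vanishes at the singular weights and satisfies $f(w\lambda)=\eps(w)^rf(\lambda)$ for $w\in W$. Then
\[
\Xi(s;f)=\sum_{\lambda\in P_{++}}f(\lambda)\Delta(\lambda)^{-s-r}
\]
extends meromorphically to $\Cb$. For every integer $m\ge r$ it satisfies
\begin{equation}\label{eq:chamber}
\Wc(e^{\pi is})\,\Xi(s;f)=(2\pi i)^{N(s+m)}M(s+m;\Delta^{m-r}f),
\end{equation}
and its order at $s=-m$ is at least $\nu_m$.
\end{Lem}

\begin{proof}
Every non-singular weight is uniquely of the form $w\lambda$ with $w\in W$ and $\lambda\in P_{++}$. Exactly $\ell(w)$ of the numbers $\pr{w\lambda}\alpha$ with $\alpha\in\Phi^+$ are negative. The term of $M(z;\Delta^{m-r}f)$ indexed by $w\lambda$ is therefore
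\[
(2\pi i)^{-Nz}\big((-1)^me^{\pi iz}\big)^{\ell(w)}f(\lambda)\Delta(\lambda)^{m-r-z}.
\]
Summing with $z=s+m$ gives \eqref{eq:chamber}. The other assertions follow from Lemma \ref{lem:order} and \eqref{eq:kappa}.
\end{proof}

We now prove part (1). The irreducible representations of $\tilde G$ are indexed by $\lambda\in P_{++}$, the highest weight being $\lambda-\rho$. By Weyl's formulas, the dimension is $\Delta(\lambda)/\Delta(\rho)$ and the character $\chi_\lambda$ satisfies
\[
A_\lambda(X)=\chi_\lambda(X)A_\rho(X),\qquad
A_\lambda(X)=\sum_{w\in W}\eps(w)e(\pr\lambda{wX})\qquad(X\in\tf).
\]
Fix any $X\in\tf$. Choose $\xi\in\tf$ such that $t\mapsto A_\rho(X+t\xi)$ is not identically zero, and let $p\ge0$ be the order of this function at $t=0$. Then
\[
\chi_\lambda(X)=\frac{(\partial_\xi^pA_\lambda)(X)}{(\partial_\xi^pA_\rho)(X)}.
\]
The right side is an exponential polynomial in $\lambda\in P$. It is alternating under $W$, and so it vanishes at the singular weights.

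Suppose that $\tilde g_j\in\tilde G$ is conjugate to $X_j$ modulo $Q$. Then $f(\lambda)=\prod_{j=1}^r\chi_\lambda(X_j)$ satisfies the hypotheses of Lemma \ref{lem:chamber}, and
\begin{equation}\label{eq:zetaXi}
\zeta_{\tilde G}(s;\tilde g_1,\dots,\tilde g_r)=\Delta(\rho)^{s+r}\,\Xi(s;f).
\end{equation}
Write $G=\tilde G/Z$ with $Z$ finite and central, and let $\tilde g_j$ be a lift of $g_j$. Since $Z$ acts by scalars in each irreducible representation,
\begin{equation}\label{eq:cover}
\zeta_G(s;g_1,\dots,g_r)=\frac1{|Z|}\sum_{c\in Z}
\zeta_{\tilde G}(s;c\tilde g_1,\tilde g_2,\dots,\tilde g_r).
\end{equation}
The meromorphic continuation and part (1) follow from Lemma \ref{lem:chamber}.

For part (2) we need a combinatorial non-vanishing result. For $Y\in\tf$, put
\[
\gamma_m(Y)=\sum_{w\in W}\eps(w)^m\,
\#\{B\in\Bc: wB\subset\Phi^+,\ Y\in C(B)\}.
\]

\begin{Lem}\label{lem:gamma}
For every integer $m$, there is a non-empty open cone in $\tf$ on which $\gamma_m$ is a non-zero constant.
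\end{Lem}

\begin{proof}
We first choose a numbering of the simple coroots. From any non-empty Dynkin diagram one can delete a node so that the number of even degrees drops by at most one. It suffices to check this for connected diagrams. The table of degrees \cite[\S3.7]{Humphreys} gives the following choices, where $D_2=A_1\times A_1$:
\[
\begin{array}{l|c|l|c}
\text{diagram}&\text{even degrees}&\text{subdiagram}&\text{even degrees}\\\hline
A_l&\lceil l/2\rceil&A_{l-1}&\lceil(l-1)/2\rceil\\
B_l,\ C_l&l&B_{l-1},\ C_{l-1}&l-1\\
D_l\ (l\text{ odd})&l-1&D_{l-1}&l-1\\
D_l\ (l\text{ even})&l&D_{l-2}\times A_1&l-1\\
E_6&4&D_5&4\\
E_7&7&D_6&6\\
E_8&8&E_7&7\\
F_4&4&B_3&3\\
G_2&2&A_1&1
\end{array}
\]
Delete nodes in this way one after another, and call them $\alpha_n,\alpha_{n-1},\dots,\alpha_1$. Let $W_j$ be the subgroup generated by the reflections in $\alpha_1,\dots,\alpha_j$, let $\Wc_j$ be its Poincar\'e polynomial, and let $\Phi_j^+$ be its set of positive coroots. Put
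\[
\Psi_j=\Phi_j^+\setminus\Phi_{j-1}^+,\qquad R_j(t)=\Wc_j(t)/\Wc_{j-1}(t).
\]
Then $R_j$ is a polynomial of degree $|\Psi_j|\ge1$ with non-negative coefficients, namely the length generating function of the minimal representatives of $W_j/W_{j-1}$ (see \cite[\S1.10]{Humphreys}). By \eqref{eq:Poincare} it is palindromic, and by our choice it has at most a simple zero at $t=-1$.

We claim that
\begin{equation}\label{eq:Rprime}
R_j'(1)\ne0\qquad\text{and}\qquad R_j'(-1)\ne0 .
\end{equation}
The first statement is clear, and so is the second if $R_j(-1)=0$. If $R_j(-1)\ne0$, logarithmic differentiation of $R_j(t)=t^{|\Psi_j|}R_j(1/t)$ gives $R_j'(-1)=-|\Psi_j|R_j(-1)/2\ne0$.

Now take $Y=\sum_j\delta^j\alpha_j$ with $\delta>0$ sufficiently small. Then $Y$ lies on no hyperplane spanned by coroots, so $\gamma_m$ is constant on an open cone containing $Y$. We show that, for $B\in\Bc$, we have $Y\in C(B)$ if and only if $B$ contains exactly one element $\beta_j$ of each $\Psi_j$. If $B$ has this form, then the matrix of $\beta_1,\dots,\beta_n$ in the basis of simple coroots is triangular with positive diagonal. The coordinate of $Y$ at $\beta_j$ is then $c_j\delta^j+O(\delta^{j+1})$ with $c_j>0$, and so it is positive. Conversely, let $Y=\sum_{\beta\in B}y_\beta\beta$ with all $y_\beta>0$. A coroot $\beta\in B\setminus\Phi_j^+$ has a positive integer coefficient at some $\alpha_l$ with $l>j$, whence $y_\beta\le\delta^{j+1}$. Such coroots contribute $O(\delta^{j+1})$ to the coefficient $\delta^j$ of $\alpha_j$ in $Y$, and the coroots in $\Phi_{j-1}^+$ contribute nothing. Thus $B$ meets every $\Psi_j$, and $|B|=n$ gives the assertion.

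Let $\ell_j(w)$ be the number of $\beta\in\Psi_j$ for which $w\beta$ is negative. We have shown that
\[
\gamma_m(Y)=\sum_w\eps(w)^m\prod_{j=1}^n\big(|\Psi_j|-\ell_j(w)\big)
=(-1)^{Nm}\sum_w\eps(w)^m\prod_{j=1}^n\ell_j(w),
\]
where the second equality comes from replacing $w$ by $w_0w$, with $w_0$ the longest element. Write $w=w'u$, where $u\in W_{n-1}$ and $w'$ is a minimal coset representative. Then $w'\Phi_{n-1}^+\subset\Phi^+$ and $u$ permutes $\Psi_n$. Hence $\ell_n(w)=\ell(w')$, and $\ell_j(w)=\ell_j(u)$ for $j<n$. By induction,
\[
\sum_{w\in W}t_1^{\ell_1(w)}\cdots t_n^{\ell_n(w)}=R_1(t_1)\cdots R_n(t_n).
\]
Apply $\prod_jt_j\,\partial/\partial t_j$ and set every $t_j$ equal to $(-1)^m$. We obtain
\[
\gamma_m(Y)=(-1)^{(N+n)m}\prod_{j=1}^nR_j'\big((-1)^m\big),
\]
which is not zero by \eqref{eq:Rprime}.
\end{proof}

We turn to part (2). Write $Z=Q'/Q$ with a lattice $Q\subset Q'\subset\tf$. To $X=(X_1,\dots,X_r)\in\tf^r$ we attach the family $\Yc$ of points
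\[
Y=X_1+w_2X_2+\dots+w_rX_r+q\qquad(w_2,\dots,w_r\in W,\ q\in Q'),
\]
with the non-zero weights $c(Y)=\eps(w_2\cdots w_r)\,e(-\pr\rho q)$. The lattice $Q$ acts on this family by translation, with finitely many orbits and without changing the weights. Let $\Uc$ be the set of those $X$ for which all $A_\rho(X_j)$ are non-zero and the members of $\Yc$ are distinct points of $\tf'$. The complement of $\Uc$ is a locally finite union of proper affine subspaces. For $k\ge0$, the function
\[
\Lambda_k(X)=\sum_{Y\in\Yc/Q}c(Y)\sum_{w\in W}\eps(w)^r(D^k\Omega)(wY)
\]
is real analytic on $\Uc$.

Let $X\in\Uc$, let $g_j\in G$ be the image of $X_j$, and put $k=m-r$. In \eqref{eq:zetaXi} and \eqref{eq:cover} we may now write the characters as $A_\lambda/A_\rho$, and we have $A_\rho(X_1+q)=e(\pr\rho q)A_\rho(X_1)$ for $q\in Q'$. Combining \eqref{eq:chamber} with \eqref{eq:Dk} and \eqref{eq:kappa}, we find
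\begin{equation}\label{eq:leading}
\lim_{s\to-m}\frac{\zeta_G(s;g_1,\dots,g_r)}{(s+m)^{\nu_m}}
=\frac{\Lambda_k(X)}{|Z|\,\kappa_m\,(2\pi i)^{Nk}\Delta(\rho)^k\,A_\rho(X_1)\cdots A_\rho(X_r)}.
\end{equation}

We claim that $\Lambda_k$ does not vanish identically near any point $X\in\Uc$. Suppose that it does. The operator $D^2$ is $W$-invariant, so applying it in the variable $X_1$ turns $\Lambda_k$ into $\Lambda_{k+2}$. After replacing $m$ by $m+2$ if necessary, we may therefore assume that $k\ge1$. Use Lemma \ref{lem:Laplace} for each term $(D^k\Omega)(wY)$ and substitute $wv$ for $v$. Since $\Delta(wv)=\eps(w)\Delta(v)$ and $r+k=m$, we get $\Lambda_k(X)=(-1)^{Nk}\int_{\tf^*}\Theta(v)\,dv$, where
\[
\Theta(v)=\Delta(v)^k\sum_{Y\in\Yc}c(Y)e^{-\pr vY}
\sum_{w\in W}\eps(w)^m\,\#\{B\in\Bc:wY\in C(B),\ wv\in B^*\}.
\]
By the same lemma, $\Theta$ is bounded and decays exponentially.

Replace $X_1$ by $X_1+\xi$, so that each $Y\in\Yc$ becomes $Y+\xi$. For $\xi$ in a small ball around $0$, all these points stay in $\tf'$, because $\Yc/Q$ is finite. None of the conditions $wY\in C(B)$ changes, and hence
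\[
\Lambda_k(X_1+\xi,X_2,\dots,X_r)=(-1)^{Nk}\int_{\tf^*}\Theta(v)e^{-\pr v\xi}\,dv .
\]
The integral is holomorphic in a tube around $i\tf$ and vanishes for small real $\xi$. Thus the Fourier transform of $\Theta$ is zero, and $\Theta=0$ almost everywhere.

If $v$ lies in the open dominant chamber, then $wv\in B^*$ means $w^{-1}B\subset\Phi^+$, so the sum over $W$ in $\Theta(v)$ equals $\gamma_m(Y)$. The function $\gamma_m$ is bounded and vanishes outside the cone spanned by the simple coroots. Hence the series over $\Yc$ converges locally uniformly in the chamber, and
\[
\sum_{Y\in\Yc}c(Y)\gamma_m(Y)e^{-\pr vY}=0
\]
at every point of the chamber. An open cone meets every coset of $Q$, so by Lemma \ref{lem:gamma} some coefficient of this series is non-zero. Choose $v$ in the chamber such that the numbers $\pr vY$ with $Y\in\Yc$ are distinct. Among the terms with non-zero coefficient there is one with the smallest $\pr vY$, and it dominates when $v$ is replaced by $tv$ and $t\to\infty$. This contradiction proves the claim.

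A real analytic function that vanishes on no open set has a zero set of measure zero. Therefore the complement of $\{X\in\Uc:\Lambda_k(X)\ne0\}$ is closed and has measure zero. It is $Q^r$-periodic, and so it defines a compact null set in $T^r$, where $T=\tf/Q'$ is a maximal torus of $G$. Conjugation $(G/T)^r\times T^r\to G^r$ is a smooth surjection between compact manifolds of equal dimension, so the conjugates of this set form a closed null set in $G^r$. Outside it, the limit \eqref{eq:leading} is not zero. This finishes the proof of Theorem. \qed

\section{Application}

We begin by showing that the range $m\ge r$ in Theorem is the largest possible. The simplest instance is $g=\diag(i,-i)\in SU(2)$, for which $\zeta_{SU(2)}(-2;g,g,g)=1-\frac13+\frac15-\dots=\pi/4$ (cf.\ \cite{KO}).

\begin{Prop}\label{prop:sharp}
Let $m<r$ be an integer. There is a non-empty open subset of $G^r$ on which $\zeta_G(s;g_1,\dots,g_r)$ is holomorphic and non-zero at $s=-m$.
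\end{Prop}

\begin{proof}
For $\Rep(s)>1$, put
\[
F_s(X)=\zeta_G(s;g_1,\dots,g_r)\prod_{j=1}^rA_\rho(X_j)
=\sum_\lambda\Big(\frac{\Delta(\lambda)}{\Delta(\rho)}\Big)^{-s-r}\prod_{j=1}^rA_\lambda(X_j),
\]
where $\lambda$ runs over the elements of $P_{++}$ that belong to representations of $G$. The products $\prod_jA_\lambda(X_j)$ are orthogonal in $L^2((\tf/Q)^r)$ and have equal norms. Thus $s\mapsto F_s$ extends to a holomorphic $L^2$-valued function on $\Rep(s)>1/2-r$, and $F_{-m}\ne0$.

On the other hand, by Lemma \ref{lem:generic} and the case $m=r$ of \eqref{eq:chamber}, the product $\Wc(e^{\pi is})F_s(X)$ extends to a smooth function $K(s,X)$ on $\Cb\times\Uc$ that is holomorphic in $s$. Pairing with test functions on $\Uc$, we see that the Taylor coefficients at $s=-m$ of $K(s,\cdot)$ and of $\Wc(e^{\pi is})F_s$ agree almost everywhere. By \eqref{eq:kappa}, the coefficients of $K$ of degree less than $n-\nu_m$ vanish on $\Uc$. The coefficient of degree $n-\nu_m$ is a continuous function equal almost everywhere to $\kappa_mF_{-m}$, so it is non-zero on a non-empty open subset of $\Uc$. The conjugates of this subset form the required open set.
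\end{proof}

Formula \eqref{eq:leading} expresses each leading coefficient by finitely many polygamma values. For $g=\diag(e(y),e(-y))\in SU(2)$ with $0<y<1/2$, it gives
\[
\zeta_{SU(2)}(-1;g)=\frac1{4\sin^2\pi y},\qquad
\zeta_{SU(2)}'(-2;g)=\frac{\psi'(y)-\psi'(1-y)}{8\pi\sin2\pi y}
\]
(cf.\ \cite[Theorem 1]{KO}). In rank two we obtain the following, where $\{y\}$ is the fractional part of $y$.

\begin{Prop}
Let $g=\diag(e(y_1),e(y_2),e(y_3))$ with $y_1+y_2+y_3=0$, and suppose that the eigenvalues of $g$ are distinct and different from $1$. Then $\zeta_{SU(3)}(-1;g)=0$ and
\[
\zeta_{SU(3)}'(-1;g)=\frac1{8\prod_{j<l}\sin\pi(y_j-y_l)}
\begin{vmatrix}
1&\psi(\{y_1\})&\cot\pi y_1\\
1&\psi(\{y_2\})&\cot\pi y_2\\
1&\psi(\{y_3\})&\cot\pi y_3
\end{vmatrix}.
\]
\end{Prop}

\begin{proof}
The hypotheses say that $X=(y_1,y_2,y_3)$ lies in $\Uc$. Extend $\eta$ periodically from $(0,1)$. The three elements of $\Bc$ give
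\[
\Omega(X)=\eta(y_1)\eta(-y_3)+\eta(-y_2)\eta(-y_3)+\eta(y_1)\eta(y_2).
\]
Each of the last two terms is fixed by a transposition, so only the first contributes to $\Lambda_0(X)=\sum_w\eps(w)\Omega(wX)$. Thus $\Lambda_0(X)$ is the determinant with rows $(\eta(y_j),1,\eta(-y_j))$. Since $\eta(y)-\eta(-y)=\pi\cot\pi y$, this is $-\pi$ times the determinant in the statement. It remains to insert $\nu_1=1$, $\kappa_1=-\pi i$ and $A_\rho(X)=-8i\prod_{j<l}\sin\pi(y_j-y_l)$ in \eqref{eq:leading}.
\end{proof}

Lemma \ref{lem:chamber} also applies to arithmetic twists. For $G=SU(2)$, the next statement gives the trivial zeros of Dirichlet $L$-functions.

\begin{Prop}
Let $G$ be simply connected, and let $\chi$ be a Dirichlet character modulo $q>1$ with $\chi(-1)=(-1)^a$, where $a\in\{0,1\}$. Then
\[
L_G(s,\chi)=\sum_\sigma\frac{\chi(\dim\sigma)}{(\dim\sigma)^s}
\]
extends meromorphically to $\Cb$ and has order at least $\nu_{k+a}$ at $s=-k$ for every integer $k\ge0$.
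\end{Prop}

\begin{proof}
The quotient $\Delta(\lambda)/\Delta(\rho)$ is an integer for all $\lambda\in P$. The function $f(\lambda)=\chi(\Delta(\lambda)/\Delta(\rho))$ is periodic modulo $q\Delta(\rho)P$, and so it is an exponential polynomial. It vanishes at the singular weights because $\chi(0)=0$, and it satisfies $f(w\lambda)=\eps(w)^af(\lambda)$. With $r=a$ in Lemma \ref{lem:chamber}, we have $L_G(s,\chi)=\Delta(\rho)^s\,\Xi(s-a;f)$. Now take $m=k+a$.
\end{proof}

\appendix
\section{Integrals over a polytope}

The following estimate is a variant of the key lemma of Au \cite{Au}, in which all the exponents are equal. Like his, our proof rests on barycentric subdivision.

\begin{Lem}\label{lem:polytope}
Let $\Pi\subset\Rb^d$ be a compact convex polytope of dimension $d$. Let $l_1,\dots,l_p$ be affine functions that are positive on the interior of $\Pi$, and let $a_1,\dots,a_p$ be integers. Let $E(z,x)$ be smooth on $\Cb\times\Pi$ and holomorphic in $z$. Then the integral
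\[
\int_\Pi l_1(x)^{z-a_1}\cdots l_p(x)^{z-a_p}E(z,x)\,dx,
\]
defined for large $\Rep(z)$, extends meromorphically to $\Cb$ with poles of order at most $d$.
\end{Lem}

\begin{proof}
The case $d=0$ is trivial. Otherwise it suffices to integrate over one simplex of the barycentric subdivision of $\Pi$. Its vertices $b_0,\dots,b_d$ are the barycenters of a chain of faces $F_0\subset\dots\subset F_d=\Pi$. Parametrize it by
\[
x=b_0+\sum_{j=1}^dt_1\cdots t_j\,(b_j-b_{j-1}),\qquad t\in[0,1]^d.
\]
The Jacobian is a constant multiple of $\prod_jt_j^{d-j}$.

Let $l$ be one of the given affine functions. It vanishes at $b_j$ only if it vanishes on all of $F_j$. Hence there is an index $h\le d$ such that $l(b_j)=0$ for $j<h$ and $l(b_j)>0$ for $j\ge h$. It follows that $l(x)$ is $t_1\cdots t_h$ times a convex combination of $l(b_h),\dots,l(b_d)$, and this combination is a polynomial that is positive on the closed cube. The integral thus takes the form
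\[
\int_{[0,1]^d}\prod_{j=1}^dt_j^{u_jz+v_j}\,\tilde E(z,t)\,dt,
\]
where $\tilde E$ is smooth on $\Cb\times[0,1]^d$ and holomorphic in $z$. Here $u_j\ge0$ and $v_j$ are integers, and $v_j\ge0$ whenever $u_j=0$.

Integrate by parts $J$ times in each variable $t_j$ with $u_j>0$. This shows that the product of the integral with
\[
\prod_{j:\,u_j>0}(u_jz+v_j+1)(u_jz+v_j+2)\cdots(u_jz+v_j+J)
\]
is holomorphic in a right half-plane, and these half-planes exhaust $\Cb$ as $J\to\infty$. For each $j$ the $J$ factors have distinct zeros, so every zero of the displayed polynomial has multiplicity at most $d$.
\end{proof}

\end{document}
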